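# How many cases must a judge hear? Marginal Treatment Effects with Bounded Caseloads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify distributional and quantile marginal treatment effects in judge designs with a fixed number of cases per judge, where no judge's propensity score can be consistently estimated. The outcome is a right-censored duration. Suppose that, in one treatment arm, it follows a mixed proportional hazards model whose dependence on resistance to treatment has $N$ monotone pieces. Then $N+6$ cases per judge identify the effects against all nonparametric alternatives, while $N-2$ cases can leave even their signs undetermined. The population of judges need not satisfy a completeness condition. We also construct confidence intervals that are valid in finite samples and shrink to a point as judges are added. If the duration is replaced by a fixed-horizon indicator, the same design can be uninformative at every finite caseload.

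> *What I tell you three times is true.*
>
> *The Hunting of the Snark* by Lewis Carroll

## 1 Introduction

Many empirical studies use the random assignment of judges, patent examiners or physicians to learn how treatment effects vary with unobserved resistance to treatment (Chyn, Frandsen and Leslie, 2025). They face two problems at once. The marginal treatment effect (MTE) is a derivative with respect to the judge's propensity score, and that score must be estimated from the judge's own cases. Adding judges enlarges the sample without making any single score more precise. Jackknife methods address this problem for linear instrumental variable estimands. For the MTE curve, the usual theory requires consistently estimated scores.

In this article, we ask whether the MTE curve can be learned when the number of judges grows and the caseload stays fixed, and how large the caseload must be.

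Our starting point is the key idea of Acerenza, Possebom and Sant'Anna (2023). Among cases followed for more than $y$ periods, the probability of being treated and recidivating by $y$ is an integral of the distributional marginal treatment response. This holds for a continuum of horizons $y$. They use the continuum to describe treatment effects when the propensity score is identified. We use it to measure a propensity score that is never identified for any judge.

Our main result determines the required caseload up to an additive constant. Suppose that resistance to treatment affects the duration in one arm through an index with $N$ monotone pieces. Then $N+6$ cases per judge identify the distribution of leniency and the distributional and quantile effects (Theorem 3.1). The researcher need not know the index, and competing models need not have one. With $N-2$ cases, two proportional hazards models can generate identical data and have effects of opposite signs almost everywhere (Theorem 3.2).

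We add three further results. When courts differ by an unobserved hazard multiplier and selection is monotone, two judges per court and six cases per judge suffice (Theorem 3.3). A confidence interval based on two matrix inequalities is valid without any index structure and is consistent under the conditions of Theorem 3.1 (Theorem 4.1). Finally, recording only recidivism within a fixed period can destroy all information about the effect at a given margin, however large the caseload (Proposition 5.1).

**Related literature:** We build on the MTE framework of Heckman and Vytlacil (2005) and Carneiro and Lee (2009), and on the treatment of observed censoring in Frandsen (2015) and Acerenza et al. (2023). Cattaneo, Jansson and Ma (2019) cover MTE estimation when the number of first-stage regressors is at most of the order of the square root of the sample size. With judge indicators, this requires the caseload to grow at least in proportion to the number of judges. Jochmans (2023), Yap (2024) and Goldsmith-Pinkham, Hull and Kolesár (2025) allow many judges and study linear estimands. Coulibaly, Hsu, Mourifié and Wan (2024) point out the difficulty that small caseloads create and propose a finite-sample specification test. We know of no earlier nonparametric identification result for the MTE curve with a bounded caseload.

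Our work also relates to mixture models with repeated observations. Hu and Schennach (2008) study three measurements of a latent variable under injectivity conditions. Vandermeulen and Scott (2019) show that four observations determine a finite mixture with linearly independent components. Without independence, their bound grows with the number of components, which is infinite here. The closest result is Newman (2026, Theorem 1.9 and Remark 1.11): under completeness, four observations determine a general mixing distribution, and three need not. Our Proposition 3.1 is a simple higher-order version of that result. Our contribution concerns judge populations that are not complete, for which four observations can fail and the required number can be arbitrarily large.

**Organization of the paper:** Section 2 defines the target parameters. Section 3 states the model and the identification results. Section 4 develops inference, Section 5 compares durations with fixed-horizon outcomes, and Section 6 concludes. All proofs are in Appendix A.

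## 2 Causal Questions of Interest

We use punishment and time to recidivism as a running example. Let $Y^*(1),Y^*(0)\in[0,\infty]$ be a defendant's durations with and without punishment. Let $V$, uniform on $[0,1]$, be her unobserved resistance to punishment. The distributional and quantile marginal treatment responses are
$$DMTR_d(y,v)=\mathbb P[Y^*(d)\le y\mid V=v],\qquad QMTR_d(\tau,v)=\inf\{y:DMTR_d(y,v)\ge\tau\}.$$
The corresponding effects are
$$DMTE=DMTR_1-DMTR_0,\qquad QMTE=QMTR_1-QMTR_0.$$

For example, $DMTE(y,v)<0$ means that punishment reduces recidivism within $y$ periods among the defendants who are marginal for a judge with punishment rate $v$. This sign indicates whether such a judge would reduce recidivism by becoming slightly stricter.

## 3 Econometric framework and identification results

There are $J$ judges, and each hears $m$ cases. Judge $j$ has an unobserved propensity score $P_j\in[0,1]$ and decides case $i$ according to
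$$D_{ij}=\mathbf 1\{P_j\ge V_{ij}\}.\tag{3.1}$$
Write $Y^*_{ij}=Y^*_{ij}(D_{ij})$. We observe the judge's identity, the decision $D_{ij}$, the follow-up time $C_{ij}$ and $Y_{ij}=\min\{Y_{ij}^*,C_{ij}\}$. As $J\to\infty$, the data reveal the joint distribution of one judge's $m$ cases.

### 3.1 Assumptions

**Assumption 1 (Random Assignment).** *The scores $P_j$ are i.i.d. with distribution $G$. The vectors $(Y^*_{ij}(0),Y^*_{ij}(1),V_{ij})$ are i.i.d. and independent of the scores.*

Together with (3.1), this is the usual judge design with exclusion and monotonicity.

**Assumption 2 (Random Censoring).** *The $C_{ij}$ are i.i.d. and independent of the scores, the potential outcomes and the resistances.*

Let $\gamma_C>0$ be the upper end of the support of $C$, and let $\omega(y)=\mathbb P[C>y]$. The window $[0,\gamma_C)$ may be short.

**Assumption 3 (Continuous Responses).** *For each $d$ and $y<\gamma_C$, the function $DMTR_d(y,\cdot)$ is continuous on $[0,1]$.*

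A parameter is *identified with $m$ cases* if it takes its true value in every model that satisfies Assumptions 1–3 and generates the true distribution of $m$ cases. The next two assumptions are imposed on the true model only.

**Assumption 4 (Continuous Leniency).** *$G$ has no atoms.*

We do not require $G$ to have a density or full support.

**Assumption 5 (Single Index).** *For at least one $d$, we have $DMTR_d(y,v)=F(y,\lambda(v))$ for all $y<\gamma_C$, where:*

*(i) $\lambda$ is twice continuously differentiable on $[0,1]$, $\lambda'$ has finitely many zeros, and $[0,1]$ splits into $N$ intervals on which $\lambda$ is monotone;*

*(ii) the constants and the continuous functions $F(y,\cdot)$, $y<\gamma_C$, span a uniformly dense subspace of the continuous functions on $\lambda([0,1])$.*

The other arm is unrestricted. Monotone selection has $N=1$, U-shaped selection has $N=2$, and every nonconstant real-analytic index has finite $N$. Part (ii) is automatic in the mixed proportional hazards model
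$$\mathbb P[Y^*(d)>y\mid V=v]=\mathbb E\exp\{-\Lambda(y)\lambda(v)\varepsilon\}.\tag{3.2}$$
Here $\lambda>0$, and the cumulative baseline hazard $\Lambda$ is continuous, with $\Lambda(0)=0$ and $\Lambda(y)>0$ for some $y<\gamma_C$. The frailty $\varepsilon\ge0$ is independent of $V$, is not almost surely zero, and has finite moments of all orders. Lemma A.2 verifies the claim.

### 3.2 Identification

Define
$$\mu_1(y,p)=\int_0^pDMTR_1(y,u)\,du,\qquad \mu_0(y,p)=\int_p^1DMTR_0(y,u)\,du.$$
On the event $\{C>y\}$, we have $Y\le y$ exactly when $Y^*\le y$. This gives the identity used by Acerenza et al. (2023):
$$\mathbb P[Y\le y,D=d\mid P=p,\ C>y]=\mu_d(y,p),\qquad y<\gamma_C.\tag{3.3}$$
We cannot condition on $P$. However, different cases of the same judge give conditionally independent measurements of the quantities in (3.3).

It is useful to allow more general judges. A *behavior* is any law $Q$ of $(Y^*,D)$. A *population* is a distribution of behaviors. A judge's cases are i.i.d. given her behavior and are censored independently, as in Assumption 2. The *features* of a behavior are
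$$1,\qquad Q[D=1],\qquad Q[Y^*\le y,D=d]\quad(y<\gamma_C,\ d\in\{0,1\}).$$
In model (3.1), they equal $1$, $P$ and $\mu_d(y,P)$.

Let $H_k$ be the linear span of products of at most $k$ features. A population is *$k$-complete* if every product of features is an $L^2$ limit of elements of $H_k$. In model (3.1), this is equivalent to $H_k$ being dense in $L^2(G)$, because the products include all powers of $P$.

**Proposition 3.1.** *Suppose that a population is $k$-complete and $m\ge2k+2$. Then every population that generates the same distribution of $m$ cases has the same joint distribution of features.*

**Proof.** See Appendix A.1.

The case $k=1$ corresponds to Newman (2026), and the argument resembles the flat extensions of Curto and Fialkow (1996). Ordinary completeness fails in simple judge designs. Suppose that $G$ is uniform, the index of the treated arm is symmetric about $1/2$, and $Y^*(0)$ is independent of $V$. Then every element of $H_1$ is a constant plus a function that is odd about $1/2$, so $H_1$ is not dense. The next proposition is the main step of the paper.

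**Proposition 3.2.** *Under Assumptions 1–5, the population is $k$-complete with $k=\lfloor N/2\rfloor+2$. If $N=1$, it is $1$-complete.*

**Proof.** See Appendix A.2.

By combining horizons, we can build functions of $P$ that concentrate near the points where $\lambda$ takes a given value. There are at most $N$ such points. Separating them with a polynomial in $P$ would take degree $N-1$, and hence about $2N$ cases. The slopes of $\lambda$ alternate in sign at these points, and the proof uses this alternation to halve the degree.

We now state the main result.

**Theorem 3.1.** *Suppose that Assumptions 1–5 hold and $m\ge N+6$. Then $G$ is identified with $m$ cases. So is $DMTR_d(y,v)$, for both $d$, every $y<\gamma_C$ and every $v$ in the support of $G$. If $N=1$, then $m\ge4$ suffices.*

**Proof.** See Appendix A.3.

The dependence on $N$ cannot be improved, apart from the additive constant.

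**Theorem 3.2.** *For each $N\ge3$ and any censoring distribution, there are two proportional hazards models satisfying Assumptions 1–5 with $N$ pieces such that:*

*(a) they have the same $G$, which has a positive density on $[0,1]$;*

*(b) they generate the same distribution of $N-2$ cases;*

*(c) their values of $DMTE(y,v)$ have opposite signs for every $y>0$ and all but $N$ values of $v$.*

**Proof.** See Appendix A.4.

The two theorems and the definition of a quantile give the following summary.

**Corollary 3.1.** *Let $m^*(N)$ be the smallest caseload that identifies $DMTE(y,v)$, for all $y<\gamma_C$ and all $v$ in the support of $G$, in every model satisfying Assumptions 1–5 with $N$ pieces. Then*
$$N-1\le m^*(N)\le N+6.$$
*Under the conditions of Theorem 3.1, $QMTE(\tau,v)$ is also identified for $v$ in the support of $G$ and $0<\tau<\min_d\sup_{y<\gamma_C}DMTR_d(y,v)$.*

**Remark 1.** Selection on unobservables is the source of identification. If neither response depends on $v$, all features are affine in $P$, and the data reveal only the first $m$ moments of $G$.

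### 3.3 Many courts with two judges each

Assignment is usually random only within courts, and courts are small. The sample of Acerenza et al. (2023) has 525 judges in 193 court districts. We therefore also consider a growing number of i.i.d. courts.

Each court has a bounded unobserved scalar type $S$ and two judges with scores $P_1,P_2\in(0,1]$. The joint law of $(S,P_1,P_2)$ is arbitrary. Given this vector, cases are independent and follow (3.1), $V$ is uniform, and the law of $(Y^*(0),Y^*(1),V)$ depends only on $S$. Censoring satisfies Assumption 2 and is independent of $S$.

**Theorem 3.3.** *Suppose that treated durations follow (3.2) with $\lambda(v)$ replaced by $e^S\lambda(v)$, where $\lambda$ is continuously differentiable and $\lambda'$ never vanishes. Then six cases per judge determine the joint distribution of the two judges' features, among all populations of pairs of behaviors. In particular, on $\{P_1\ne P_2\}$, they determine the joint distribution of $P_1$, $P_2$ and*
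$$\Delta(y)=\frac1{P_2-P_1}\int_{P_1}^{P_2}DMTE(y,u\mid S)\,du,\qquad y<\gamma_C.$$

**Proof.** See Appendix A.5.

We thus recover the whole distribution of within-court local effects, although no court's effect can be consistently estimated.

## 4 Inference

We return to a single court and take $m\ge4$. Fix $y<\gamma_C$ and $v\in(0,1)$. As in bias-aware inference (Armstrong and Kolesár, 2018), the researcher chooses a bound $L$ such that
$$|DMTE(y,u)-DMTE(y,v)|\le L|u-v|\qquad\text{for all }u\in[0,1].\tag{4.1}$$
Let $\mu=\mu_0+\mu_1$, $a_0=\mu(y,v)$ and $b_0=DMTE(y,v)$. Since $\partial_p\mu=DMTE$, condition (4.1) implies
$$|\mu(y,p)-a_0-b_0(p-v)|\le\tfrac L2(p-v)^2.\tag{4.2}$$

A local linear regression would average (4.2) against a kernel in $P$. We average it against squares of elements of $H_k$, which can be estimated without bias from the judge's other cases. This produces localizing matrices of the kind used by Lasserre (2001).

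**Algorithm 4.1 (Confidence interval for $DMTE(y,v)$).**

1. The *case statistics* are $1$, $D$ and $\mathbf 1\{Y\le y',D=d,C>y'\}$, for rational $y'\ge0$ and $d\in\{0,1\}$.
2. Set $k=\lfloor m/2\rfloor-1$. A *block statistic* is a product of $k$ case statistics, one evaluated on each case in a block of $k$ cases. Fix an enumeration of the block statistics. Let $X_j$ and $\tilde X_j$ collect the first $K$ of them, computed from judge $j$'s cases $1,\dots,k$ and $k+1,\dots,2k$, respectively.
3. With $i=2k+1$, compute
$$T_j^\pm(a,b)=\mathbf 1\{C_{ij}>y\}\Big[\tfrac L2(D_{ij}-v)(D_{i+1,j}-v)\pm\big(\mathbf 1\{Y_{ij}\le y\}-a-b(D_{ij}-v)\big)\Big].$$
4. Compute
$$\widehat M^\pm(a,b)=\frac1{2J}\sum_{j=1}^J(X_j\tilde X_j^\top+\tilde X_jX_j^\top)\,T_j^\pm(a,b),\qquad t_J=K\Big(\frac L2+2\Big)\sqrt{\frac2{\alpha J}}.$$
5. Let $CI$ be the set of $b\in[-1,1]$ for which some $a\in[0,1]$ makes both matrices $\widehat M^\pm(a,b)+t_J\,\mathrm{Id}$ positive semidefinite.

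The set $CI$ is an interval, possibly empty. Each endpoint solves a semidefinite program in two variables.

**Theorem 4.1.** *Suppose that Assumptions 1–3 and (4.1) hold, and let $\alpha\in(0,1)$.*

*(a) For all $J$ and $K$, $\mathbb P[DMTE(y,v)\in CI]\ge1-\alpha$.*

*(b) Suppose also that the population is $(\lfloor m/2\rfloor-1)$-complete and that $v$ is a non-isolated point of the support of $G$. If $m$ is fixed, $K\to\infty$ and $K^2/J\to0$, then*
$$\sup_{b\in CI}|b-DMTE(y,v)|\overset{p}{\to}0.$$
*In particular, this holds at every $v\in(0,1)$ in the support of $G$ under the conditions of Theorem 3.1.*

**Proof.** See Appendix A.6.

The procedure does not use $N$, $\lambda$ or $F$. If the caseload is too small for identification, the interval stays wide and keeps its coverage.

## 5 Comparison with fixed-horizon outcomes

A common practice is to fix a horizon $y$ and retain only $(D,C,\mathbf 1\{Y\le y\})$. With a bounded caseload, this can remove all information about the effect at a given margin.

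**Proposition 5.1.** *Suppose that Assumptions 1–3 hold, and fix $y\in(0,\gamma_C)$. Let $I\subset(0,1)$ be an open interval on which $G$ has a density bounded away from zero. Suppose that no nonzero polynomial vanishes on the curve*
$$\{(p,\mu_0(y,p),\mu_1(y,p)):p\in I\}.$$
*Then, for every finite $m$ and every $v\in I$, the identified set for $DMTE(y,v)$ from the retained data is $[-1,1]$.*

**Proof.** See Appendix A.7.

For example, let $G$ be uniform, and let the treated and untreated hazards be $1+v$ and $1+\sqrt2\,v$. The curve is an invertible affine image of $(p,e^{-yp},e^{-\sqrt2yp})$. The functions $p^ae^{-(b+c\sqrt2)yp}$, for nonnegative integers $a,b,c$, are linearly independent on every interval, so Proposition 5.1 applies. A million binary outcomes per judge then place no restriction on $DMTE(y,v)$. By Theorem 3.1, four censored durations per judge identify it.

## 6 Conclusion

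Marginal treatment effects can be identified without consistently estimating any judge's leniency. With a single-index duration outcome, the required caseload equals the number of monotone pieces of the index, up to an additive constant.

Several questions remain. We have not determined the exact value of $m^*(N)$ between $N-1$ and $N+6$. Our confidence interval is conservative, and we prove no rate for its length. We also hold each judge's leniency fixed over time and require censoring to be independent of it.

## Appendix A: Proofs of the main results

We begin with two auxiliary lemmas.

**Lemma A.1.** *Two populations with the same censoring distribution generate the same distribution of $m$ cases if and only if they give the same expectation to every element of $H_m$.*

**Proof.** Given $Q$, the statistic $\mathbf 1\{Y\le y,D=d,C>y\}/\omega(y)$ has mean $Q[Y^*\le y,D=d]$ for $y<\gamma_C$, and $D$ has mean $Q[D=1]$. Multiplying such statistics across distinct cases shows that the data determine all expectations on $H_m$.

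Conversely, an observed case is a function of $C$ and $(\min\{Y^*,\gamma_C\},D)$. Consider the events $\{D=d\}$ and $\{Y^*\le y,D=d\}$ for $y<\gamma_C$, together with the empty set and the whole space. They are closed under intersection and generate the $\sigma$-field of that pair, and their $Q$-probabilities lie in $H_1$. Products of $m$ such events determine the joint law of the $m$ pairs, and their probabilities are expectations of elements of $H_m$. ∎

**Lemma A.2.** *Model (3.2) satisfies Assumption 5(ii).*

**Proof.** Let a finite signed measure $\rho$ on $\lambda([0,1])$ annihilate the constants and every $F(y,\cdot)$. Then $\int\mathbb E e^{-tl\varepsilon}\rho(dl)=0$ for $t$ in some interval $[0,t_0)$. Right derivatives at zero give $\mathbb E[\varepsilon^a]\int l^a\rho(dl)=0$ for every integer $a\ge0$. Hence $\rho=0$ by the Weierstrass theorem. The Hahn–Banach and Riesz theorems give density. ∎

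### A.1 Proof of Proposition 3.1

Let $\|\cdot\|$ and $\|\cdot\|_*$ be the $L^2$ seminorms under the true and the competing population. The censoring distribution is observed, so Lemma A.1 applies. Since $m\ge2k+2$, the two seminorms agree on $H_{k+1}$. We claim that, for every product of features $\phi$ and every sequence $h_n\in H_k$,
$$\|h_n-\phi\|\to0\quad\Longrightarrow\quad\|h_n-\phi\|_*\to0.\tag{A.1}$$

The claim holds for $\phi=1$. Suppose that it holds for $\phi_0$, and let $\phi=f\phi_0$ for a feature $f$. By $k$-completeness, choose $g_n\in H_k$ with $\|g_n-\phi_0\|\to0$. Since $|f|\le1$ and $h_n-fg_n\in H_{k+1}$,
$$\|h_n-\phi\|_*\le\|h_n-fg_n\|_*+\|g_n-\phi_0\|_*=\|h_n-fg_n\|+\|g_n-\phi_0\|_*\to0.$$
This proves (A.1) by induction on the number of factors.

Both populations give the same expectation to each $h_n$, and therefore to $\phi$. Features are bounded, so their mixed moments determine their finite-dimensional distributions. ∎

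### A.2 Proof of Proposition 3.2

Regard features as continuous functions of $p\in[0,1]$, and let $\bar H_k$ be the uniform closure of $H_k$. Then $\bar H_k\bar H_l\subset\bar H_{k+l}$. For either value of $d$ in Assumption 5, $H_1$ contains $1$, $p$ and $\int_0^pF(y,\lambda(u))\,du$. Assumption 5(ii) therefore gives
$$p\mapsto\int_0^p\varphi(\lambda(u))\,du\ \in\ \bar H_1\qquad\text{for every continuous }\varphi.\tag{A.2}$$
If $N=1$, then $\varphi\circ\lambda$ is an arbitrary continuous function. So $\bar H_1$ contains every $C^1$ function, and $H_1$ is dense in $L^2(G)$.

For general $N$, set $r=\lfloor N/2\rfloor+1$. Let $g\in L^2(G)$ be orthogonal to $H_{r+1}$, and put $\nu=g\,dG$. This finite signed measure has no atoms and annihilates $\bar H_{r+1}$. We must show that $\nu=0$.

Call a level $t_0\in\lambda([0,1])$ *regular* if it is not the image of $0$, of $1$ or of a zero of $\lambda'$. Only finitely many points of $[0,1]$ map to irregular levels, and they carry no $|\nu|$-mass. By a countable covering, it suffices to show that each regular $t_0$ lies in an open interval $I$ with $|\nu|(\lambda^{-1}(I))=0$.

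*Step 1: local structure.* Let $t_0$ have $n$ preimages, where $1\le n\le N$. On a small compact interval $I_0$ centered at $t_0$, the preimages are $C^2$ functions
$$0<u_1(t)<\dots<u_n(t)<1,$$
with disjoint ranges. The slopes $\lambda'(u_i(t))$ are nonzero and alternate in sign.

For an open interval $I$ with $t_0\in I\subset I_0$, write $W=\lambda^{-1}(I)$. Call the $n$ components of $W$ *sheets* and the $n+1$ components of $[0,1]\setminus W$ *gaps*. Below, $\kappa$ denotes constants that depend only on $\lambda$ and $I_0$. The Lebesgue measure of $W$ is at most $\kappa|I|$.

*Step 2: interpolation.* Put $n_1=\lfloor n/2\rfloor+1$ and $n_2=n-n_1$. For $t\in I_0$, consider the linear map
$$(q_1,q_2)\mapsto\left(\frac{q_1(u_i)}{\lambda'(u_i)}+\frac{q_2(u_i)}{\lambda'(u_i)^2}\right)_{i=1}^n,\qquad u_i=u_i(t),$$
on pairs of polynomials with $\deg q_1<n_1$ and $\deg q_2<n_2$. If $n_2=0$, then $q_2=0$. The domain has dimension $n$.

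This map is injective. If the image vanishes, then $q=q_1q_2$ satisfies $q(u_i)=-\lambda'(u_i)q_1(u_i)^2$. Since $q$ is zero or has degree at most $n-2$, its divided difference at the $n$ points vanishes:
$$\sum_{i=1}^n\frac{q(u_i)}{\prod_{l\ne i}(u_i-u_l)}=0.$$
Both the denominators and the slopes alternate in sign, so all terms have the same weak sign. Each term is therefore zero. Thus $q_1(u_i)=0$ and then $q_2(u_i)=0$ for all $i$. As $n_1,n_2\le n$, both polynomials vanish.

The matrix of the map is $C^1$ in $t$ and has a bounded inverse on $I_0$. Consequently, every $\zeta\in C_c^1(W)$ can be written on $W$ as
$$\zeta(p)=\sum_{0\le a<n_1}p^a\frac{\varphi_a(\lambda(p))}{\lambda'(p)}+\sum_{0\le b<n_2}p^b\frac{\psi_b(\lambda(p))}{\lambda'(p)^2},\tag{A.3}$$
where $\varphi_a,\psi_b\in C_c^1(I)$ have uniform norms at most $\kappa\|\zeta\|_\infty$.

*Step 3: approximation by features.* For $\varphi\in C_c^1(I)$, let $A_\varphi(p)=\int_0^p\varphi'(\lambda(u))\,du$. This function belongs to $\bar H_1$ by (A.2) and is constant on each gap. Integration by parts gives, for $p\in W$,
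$$A_\varphi(p)=\frac{\varphi(\lambda(p))}{\lambda'(p)}+\int_{W\cap[0,p]}\varphi(\lambda(u))\frac{\lambda''(u)}{\lambda'(u)^2}\,du.\tag{A.4}$$
The last integral is at most $\kappa|I|\,\|\varphi\|_\infty$ in absolute value.

Choose $\chi\in C_c^1(I)$ with $0\le\chi\le1$ and $\chi=1$ on the supports of the $\psi_b$. Define
$$h(p)=\sum_{0\le a<n_1}p^aA_{\varphi_a}(p)+\sum_{0\le b<n_2}p^bA_{\psi_b}(p)A_\chi(p).$$
Since $n_1\le r$ and $n_2+1\le r$, we have $h\in\bar H_r$. On each gap, $h$ is a polynomial of degree less than $n$. On $W$, equations (A.3) and (A.4) give $|h-\zeta|\le\kappa|I|\,\|\zeta\|_\infty$. Fix $I$ so small that this last constant satisfies $\kappa|I|\le1/2$.

Now let $\rho$ be any finite signed measure that annihilates $\bar H_r$ and satisfies
$$\int_Ep^a\,\rho(dp)=0\qquad\text{for every gap }E\text{ and every }0\le a<n.\tag{A.5}$$
Then $\int_Wh\,d\rho=0$, so $|\int_W\zeta\,d\rho|\le\frac12\|\zeta\|_\infty|\rho|(W)$. Taking the supremum over $\zeta\in C_c^1(W)$ with $\|\zeta\|_\infty\le1$ gives $|\rho|(W)\le\frac12|\rho|(W)$. Hence $|\rho|(W)=0$.

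*Step 4: enforcing the gap conditions.* For each $f\in\bar H_1$, the measure $\rho=f\nu$ annihilates $\bar H_r$. Conditions (A.5) impose $n(n+1)$ linear restrictions on $f$.

Suppose that $|\nu|(W)>0$. Because $\nu$ has no atoms, some sheet contains points $p_0<\dots<p_M$ of the support of $|\nu|$, with $M>n(n+1)$. The intervals $\lambda((p_{l-1},p_l))$ are disjoint. Choose a nonzero continuous $\beta_l\ge0$ supported in the $l$-th of them, and put $f_l(p)=\int_0^p\beta_l(\lambda(u))\,du\in\bar H_1$. Then $f_l(p_s)-f_l(p_{s-1})\ne0$ exactly when $s=l$.

Since $M>n(n+1)$, some nontrivial linear combination $f$ of the $f_l$ makes $f\nu$ satisfy (A.5). By Step 3, $f=0$ on $W$, $|\nu|$-almost everywhere. By continuity, $f(p_0)=\dots=f(p_M)=0$. This forces every coefficient of the combination to vanish, a contradiction.

Therefore $\nu=0$, and $H_{r+1}$ is dense in $L^2(G)$. ∎

### A.3 Proof of Theorem 3.1

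With $k=\lfloor N/2\rfloor+2$, we have $2k+2\le N+6$. If $N=1$, take $k=1$. By Propositions 3.1 and 3.2, any competing model gives the same law to the pair $(P,\mu_d(y,P))$. It therefore has the same $G$, and its function $\mu_d(y,\cdot)$ equals the true one $G$-almost everywhere.

Both functions are $C^1$ by Assumption 3, so they agree on the support of $G$. This support has no isolated points by Assumption 4, so their derivatives also agree on it. Finally, $DMTR_d=(2d-1)\,\partial_p\mu_d$. ∎

### A.4 Proof of Theorem 3.2

Let $P=(B+U)/N$, where $B\sim\mathrm{Binomial}(N-1,1/2)$ and $U$ is independent of $B$ and uniform on $[0,1]$. This proves (a).

In model $\sigma\in\{+1,-1\}$, let the untreated hazard be $2$ and the treated hazard be $2+\sigma\cos(N\pi v)$, both constant over time. Assumptions 1–5 hold with $N$ pieces. Moreover,
$$DMTE(y,v)=e^{-2y}\big(1-e^{-\sigma y\cos(N\pi v)}\big),$$
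which proves (c).

For (b), write $e_s(y,x)=1-\exp\{-y(2+s\cos\pi x)\}$ for $s=\pm1$. The substitution $x\mapsto1-x$ shows that $c(y)=\int_0^1e_s(y,x)\,dx$ does not depend on $s$. For $b\in\{0,\dots,N-1\}$ and $x\in[0,1]$, model $\sigma$ has
$$\mu_1\Big(y,\frac{b+x}N\Big)=\frac1N\Big[b\,c(y)+\int_0^xe_{\sigma(-1)^b}(y,z)\,dz\Big].$$
The other features are affine in $b$ and are the same in both models.

Any $h\in H_{N-2}$ therefore takes the value $q_{\sigma(-1)^B}(B,U)$ in model $\sigma$, where $q_{+1}(\cdot,x)$ and $q_{-1}(\cdot,x)$ are polynomials of degree at most $N-2$. The difference between its expectations in the two models is
$$\mathbb E\big[(-1)^B\{q_{+1}(B,U)-q_{-1}(B,U)\}\big].$$
This is zero by the classical identity $\sum_b(-1)^b\binom{N-1}{b}b^a=0$ for $0\le a\le N-2$. Lemma A.1 gives (b). ∎

### A.5 Proof of Theorem 3.3

We use Titchmarsh's convolution theorem in the following form (Hörmander, 1990, Theorem 4.3.3). If $w$ and $\rho$ are nonzero compactly supported distributions on $\mathbb R$, then
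$$\min\operatorname{supp}(w*\rho)=\min\operatorname{supp}w+\min\operatorname{supp}\rho.$$

*Step 1: each judge's population is $2$-complete.* Features are functions of $(S,P)$. Let $g(S,P)\in L^2$ be orthogonal to $H_2$, and let $\nu$ be $g$ times the law of $(S,P)$. For $t$ in some interval $[0,t_0)$, the function $\int_0^p\mathbb E\exp\{-te^s\lambda(u)\varepsilon\}\,du$ belongs to $H_1$. Integrate a product of two such functions against $\nu$ and take right derivatives at zero in both parameters. This gives
$$\int\!\int_0^p\!\int_0^p(e^s\lambda(u))^a(e^s\lambda(u'))^b\,du\,du'\,\nu(ds,dp)=0\qquad\text{for all integers }a,b\ge0.$$

Put $\ell=\log\lambda$. By the Weierstrass theorem, the image of $\mathbf 1\{u,u'\le p\}\,du\,du'\,\nu(ds,dp)$ under $(s+\ell(u),s+\ell(u'))$ is zero. After changing the signs of $s$ and $\ell$ if necessary and shifting them, we may assume that $\ell$ is increasing with $\ell(0)=0$. Let $w=(\ell^{-1})'$ on $(0,\ell(1)]$ and $w=0$ elsewhere, and write $\bar s=s+\ell(p)$.

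At $(z,z')$ with $z<z'$, the image measure has density $(w*\rho_{z'})(z)$, where
$$\rho_{z'}(E)=\int\mathbf 1\{s\in E,\ s<z'\le\bar s\}\,w(z'-s)\,d\nu.$$
For almost every $z'$, the convolution $w*\rho_{z'}$ thus vanishes almost everywhere on $(-\infty,z')$. The measure $\rho_{z'}$ is concentrated on $(-\infty,z')$, and $\min\operatorname{supp}w=0$. Titchmarsh's theorem forces $\rho_{z'}=0$. Since $w(z'-s)>0$ when $s<z'\le\bar s$, we obtain
$$\nu\{s\in E,\ \bar s\ge z'\}=0\qquad\text{for almost every }z'\text{ and every Borel }E\subset(-\infty,z').$$

Fix one such level $z_0$. The sets above with $z'\ge z_0$ and $E\subset(-\infty,z_0)$ are closed under intersection, include $\{s<z_0\le\bar s\}$, and generate its Borel subsets. So $\nu$ vanishes on that region. Countably many such regions cover $\{s<\bar s\}=\{p>0\}$. Hence $\nu=0$.

*Step 2: the joint distribution.* Let $\phi_1$ and $\phi_2$ be products of features. Approximate them in $L^2$, for the first and second judge respectively, by $h_{1n},h_{2n}\in H_2$. With six cases per judge, (A.1) shows that the same approximations hold in any competing population.

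The expectation of $h_{1n}(Q_1)h_{2n}(Q_2)$ is determined by the data, as in Lemma A.1. By the Cauchy–Schwarz inequality, it converges to the expectation of $\phi_1(Q_1)\phi_2(Q_2)$ in both populations. All joint moments of features therefore agree.

Finally, $\Delta(y)=(Q_2[Y^*\le y]-Q_1[Y^*\le y])/(P_2-P_1)$ is a function of the features. ∎

### A.6 Proof of Theorem 4.1

Let $x(p)=\mathbb E[X_j\mid P_j=p]$. Conditional independence of cases and (3.3) give
$$M^\pm(a,b):=\mathbb E\widehat M^\pm(a,b)=\omega(y)\,\mathbb E\Big[x(P)x(P)^\top\Big\{\tfrac L2(P-v)^2\pm\big(\mu(y,P)-a-b(P-v)\big)\Big\}\Big].$$

*(a)* By (4.2), both matrices $M^\pm(a_0,b_0)$ are positive semidefinite. For $(a,b)\in[0,1]\times[-1,1]$, each judge's contribution to $\widehat M^\pm$ has Frobenius norm at most $K(L/2+2)$. Hence
$$\mathbb E\|\widehat M^\pm(a,b)-M^\pm(a,b)\|_F^2\le K^2(L/2+2)^2/J.\tag{A.6}$$
By Markov's inequality, each of the two deviations at $(a_0,b_0)$ exceeds $t_J$ with probability at most $\alpha/2$. When neither does, $b_0\in CI$.

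*(b)* Let $\eta_J$ be the largest deviation $\|\widehat M^\pm-M^\pm\|_F$ over both signs and the rectangle $[0,1]\times[-1,1]$. The deviations are affine in $(a,b)$, so the maximum is attained at a corner. By (A.6), $\eta_J=O_p(K/\sqrt J)$, and so $t_J+\eta_J\overset{p}{\to}0$.

For $f=c^\top x$ with $\mathbb Ef(P)^2=1$, put
$$\delta_f=\mathbb E[f(P)^2(P-v)],\qquad\sigma_f^2=\mathbb E[f(P)^2(P-v)^2].$$
Let $(a,b)$ satisfy the inequalities in Step 5 of the algorithm. Evaluating both quadratic forms at $c$ and using (4.2) gives
$$|a-a_0+(b-b_0)\delta_f|\le L\sigma_f^2+(t_J+\eta_J)|c|^2/\omega(y).$$
Apply this also to a second function $\tilde f=\tilde c^\top x$ and eliminate $a-a_0$:
$$|b-b_0|\le\frac{L(\sigma_f^2+\sigma_{\tilde f}^2)+(t_J+\eta_J)(|c|^2+|\tilde c|^2)/\omega(y)}{|\delta_f-\delta_{\tilde f}|}.\tag{A.7}$$

Features are bounded and right-continuous in the horizon. So the coordinates of $x$, taken over all $K$, span an $L^2(G)$-dense subspace of $H_k$, and hence of $L^2(G)$.

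Take $v'\ne v$ in the support of $G$. Let $f$ and $\tilde f$ approximate normalized indicators of small neighborhoods of $v$ and $v'$. We can make $(\delta_f,\sigma_f^2)$ as close to $(0,0)$, and $(\delta_{\tilde f},\sigma_{\tilde f}^2)$ as close to $(v'-v,(v'-v)^2)$, as we wish. We may thus fix $f$ and $\tilde f$ with
$$\frac{\sigma_f^2+\sigma_{\tilde f}^2}{|\delta_f-\delta_{\tilde f}|}\le2|v'-v|.$$
They remain available for all large $K$, with the same coefficient norms. By (A.7), $\sup_{b\in CI}|b-b_0|\le2L|v'-v|+o_p(1)$. Since $v$ is not isolated, $|v'-v|$ can be made arbitrarily small.

The last claim follows from Proposition 3.2, because $m\ge N+6$ implies $\lfloor m/2\rfloor-1\ge\lfloor N/2\rfloor+2$, and $m\ge4$ implies $\lfloor m/2\rfloor-1\ge1$. ∎

### A.7 Proof of Proposition 5.1

Let $\Xi(p)$ collect the monomials of degree at most $m$ in $(p,\mu_0(y,p),\mu_1(y,p))$. The law of the retained data is determined by the law of $C$ and by $\int\Xi\,dG$. By hypothesis, $\int_I\Xi\Xi^\top dp$ is invertible.

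Fix any $\theta_0,\theta_1\in[0,1]$. Let $\chi_\eta$ be continuous with values in $[0,1]$, equal to one at $v$ and zero outside $(v-\eta,v+\eta)$. Define new responses
$$R_d(u)=(1-\chi_\eta(u))\,DMTR_d(y,u)+\chi_\eta(u)\,\theta_d.$$
They are realized by setting $Y^*(d)=y$ with probability $R_d(V)$ and $Y^*(d)=\infty$ otherwise.

The corresponding vector $\Xi_\eta$ converges uniformly to $\Xi$ as $\eta\to0$. For small $\eta$, define
$$G_\eta(dp)=G(dp)+\mathbf 1_I(p)\,\Xi_\eta(p)^\top\Big(\int_I\Xi_\eta\Xi_\eta^\top\,du\Big)^{-1}\Big(\int(\Xi-\Xi_\eta)\,dG\Big)\,dp.$$
Then $\int\Xi_\eta\,dG_\eta=\int\Xi\,dG$. In particular, $G_\eta$ has total mass one. The added density tends to zero uniformly, so $G_\eta$ is nonnegative for small $\eta$.

The new model satisfies Assumptions 1–3, generates the same retained data, and has $DMTE(y,v)=\theta_1-\theta_0$. This difference ranges over all of $[-1,1]$. ∎
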